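\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\va{\mathbf{a}}
\def\ve{\mathbf{e}}
\def\vm{\mathbf{m}}
\def\vn{\mathbf{n}}
\def\vv{\mathbf{v}}
\def\vw{\mathbf{w}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\DeclareMathOperator{\adj}{adj}

\title{Small zeros of ternary quadratic forms modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent
We show that a ternary quadratic form $Q$ which is nonsingular modulo a prime $p$ vanishes modulo $p$ at a non-zero integer vector of length $O(p^{149/240+\eps})$. This improves Heath-Brown's exponent $5/8$. The improvement comes from passing below Burgess's exponent $1/4$: for large $p$, no non-principal character modulo $p$ is constant on the values $Q(\vx)$ with $0<|\vx|\leq p^{29/120+\eps}$.
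\end{abstract}

\section{Introduction}\label{intro}

Let $p$ be an odd prime, let $Q$ be an integral quadratic form in three variables, and let $m(Q;p)$ be the least length of a non-zero $\vx\in\Z^3$ with $Q(\vx)\equiv0\pmod p$. Schinzel, Schlickewei and Schmidt \cite{SSS} proved that $m(Q;p)\ll p^{2/3}$, and this is sharp for certain forms that are singular modulo $p$ (see \cite[Theorem 3]{HB85}). For forms that are nonsingular modulo $p$, the best bound known is that of Heath-Brown \cite{HB16},
\begin{equation}\label{old}
  m(Q;p)\ll p^{5/8+\eps}.
\end{equation}
He conjectured that $5/8$ can be replaced by $1/2$.

Consider the related quantity
\[
  \widehat m(Q;p)=\min\{|\vx| : \vx\in\Z^3,\ \vx\neq\mathbf 0,\ Q(\vx)\equiv t^2 \!\!\pmod p \text{ for some } t\in\Z\}.
\]
Heath-Brown \cite[Lemma 1]{HB16} showed that
\begin{equation}\label{reduce}
  m(Q;p)\ll p^{1/2}\,\widehat m(-Q^*;p)^{1/2},
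\end{equation}
where $Q^*$ is the adjoint form. To bound $\widehat m$ he restricted the form to a single plane. Character sums of a nonsingular binary quadratic form have cancellation over squares of side $p^{1/4+\eps}$, by a theorem of Chang \cite{Chang} that he extended to odd square-free moduli. This gives $\widehat m\ll p^{1/4+\eps}$, and hence (\ref{old}). The third variable plays no part in that argument, and the exponent $1/4$ is the familiar limit of Burgess's method.

We use the third variable to obtain a power saving over (\ref{old}).

\begin{theorem}\label{T:1}
Let $\eps>0$. For every odd prime $p$ and every ternary quadratic form $Q$ that is nonsingular modulo $p$, we have
\[
  m(Q;p)\ll_\eps p^{\frac58-\frac1{240}+\eps}.
\]
\end{theorem}

We never estimate a short character sum. If $\chi(Q(\vx))$ is constant on a ball, then each line through the ball supplies a quadratic polynomial on which $\chi$ has a long constant run. The Weil bound permits only about $p$ such polynomials. A ball of radius $H$ in one plane supplies at most about $H^4$ of them, which accounts for the exponent $1/4$. We show that many planes together supply substantially more, whatever the coefficients of $Q$ may be. Counting runs in this way goes back to Burgess \cite{Burgess63}, and was used for primitive roots by McGown and Trudgian \cite{MT}.

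Theorem~\ref{T:1} is deduced from a general criterion (Theorem~\ref{T:3}), which applies to every character and gives the following.

\begin{theorem}\label{T:2}
Let $\eps>0$ and let $p$ be a prime, sufficiently large in terms of $\eps$. Let $\chi$ be a non-principal character modulo $p$, and let $Q$ be a ternary quadratic form that is nonsingular modulo $p$. Then $\chi(Q(\vx))$ is not constant on the integer vectors with
\[
  0<|\vx|\leq p^{\frac14-\frac1{120}+\eps}.
\]
\end{theorem}

\begin{cor}\label{square}
Under the hypotheses of Theorem~\ref{T:1}, we have $\widehat m(Q;p)\ll_\eps p^{29/120+\eps}$.
\end{cor}

There has been much recent work on both problems. Baier and Chattopadhyay \cite{BC} found zeros of length $O(p^{11/24+\eps})$ for almost all diagonal ternary forms, but their result says nothing about an individual form. Pierce and Xu \cite{PX} and Chu \cite{Chu1} bounded short character sums of forms in several variables, in boxes of side larger than $p^{1/4}$. Chu \cite{Chu2}, who also restricts to lines, has since gone below $p^{1/4}$ for polynomials of degree at least six in sufficiently many variables.

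Our results fall short of Heath-Brown's conjecture. They are also confined to prime moduli, whereas (\ref{old}) holds for all odd square-free moduli, and we do not obtain cancellation in the sum of $\chi(Q(\vx))$ over the whole ball.

From now on $p$ is a large prime, and congruences are modulo $p$ unless we say otherwise. Implied constants depend at most on $\eps$, whose value may change from line to line. We write $|\vx|$ for the Euclidean length of a vector and $\|g\|$ for the largest absolute value of an entry of a matrix. Over $\F_p$ we write $Q(\vx)=\vx^TA\vx$ with $A$ symmetric, and $Q^*$ is the form with matrix $\adj A$. A lattice in $\Z^r$ is \emph{primitive} if it contains every integer point of its rational span.

We assemble the counting results in \S\ref{prep}, combine them into Theorem~\ref{T:3} in \S\ref{main}, and deduce the results above in \S\ref{cons}.

\section{Preparations}\label{prep}

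The argument rests on three counts. One bounds the number of quadratic polynomials along which $\chi$ has a long run. Another shows that linear substitutions enlarge any small family of binary forms with almost no overlap. The last shows that the restrictions of $Q$ to planes provide a suitable family, and for this we need two lemmas on conics.

We use the following facts from the geometry of numbers (see \cite[Lemma 5]{Dav}). Let $\Lambda$ be a lattice of rank $r\leq 6$ with successive minima $\lambda_1\leq\dots\leq\lambda_r$. Then $\lambda_1\cdots\lambda_r\asymp\det\Lambda$. Moreover $\Lambda$ has a \emph{reduced} basis, whose $i$-th vector has length $\asymp\lambda_i$, and in which the $i$-th coordinate of any $\vx\in\Lambda$ is $O(|\vx|/\lambda_i)$. Hence
\begin{equation}\label{lattice}
  \#\{\vx\in\Lambda:|\vx|\leq X\}\ll\prod_{i=1}^r\left(1+\frac X{\lambda_i}\right).
\end{equation}
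This is $O(X^r/\det\Lambda)$ if $\lambda_r\leq X$, and it is $O(X^2+X^3/d)$ if $\Lambda$ has index $d$ in $\Z^3$ and $X\geq1$. We also use that a non-zero polynomial over $\F_p$ of bounded degree in $r$ variables has $O(X^{r-1})$ integer zeros of length at most $X$, for $1\leq X<p$.

\subsection{A character sum estimate}

Weil's bound \cite[Theorem 11.23]{IK} states that if $\psi$ is a character of $\F_q^*$ of order $\ell>1$, and $R\in\F_q[x]$ has $s$ distinct roots and is not a constant multiple of an $\ell$-th power, then $|\sum_{x\in\F_q}\psi(R(x))|\leq(s-1)\sqrt q$. As in \cite{Chang} and \cite{HB16}, we apply it over both $\F_p$ and $\F_{p^2}$.

\begin{prop}\label{runs}
Let $\chi$ be a non-principal character modulo $p$ and let $h=\lceil\log p/\log2\rceil$. The number of monic quadratic polynomials $f\in\F_p[x]$ with
\[
  \chi(f(1))=\chi(f(2))=\dots=\chi(f(h))=1
\]
is at most $(h^2+1)p$.
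\end{prop}

\begin{proof}
The weight
\[
  W(f)=\prod_{b=1}^h\left(1+\tfrac12\chi(f(b))+\tfrac12\overline\chi(f(b))\right)
\]
is non-negative, and it equals $2^h$ for the polynomials to be counted. Let $\ell$ be the order of $\chi$, and let $\alpha,\beta$ be the roots of $f$. On expanding $W(f)$ we obtain $1$, together with terms $\chi(R(\alpha)R(\beta))$ whose coefficients are positive and sum to $2^h-1$. Here $R(x)=\prod_{b\in S}(b-x)^{k_b}$, where $S$ is a non-empty subset of $\{1,\dots,h\}$ and $k_b\in\{1,\ell-1\}$. The sum of such a term over all monic quadratics is
\[
  \frac12\Bigg(\sum_{\alpha\in\F_p}\chi(R(\alpha))\Bigg)^2+\frac12\sum_{\alpha\in\F_{p^2}}\chi\left(N_{\F_{p^2}/\F_p}R(\alpha)\right).
\]
The composite of $\chi$ with the norm again has order $\ell$, so this has modulus at most $h^2p$. Thus $\sum_fW(f)\leq p^2+2^hh^2p$, and the result follows since $2^h\geq p$.
\end{proof}

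\subsection{A collection of substitutions}

For a binary form $f$ and a $2\times2$ matrix $g$, let $f\circ g$ be the form $\vx\mapsto f(g\vx)$. We write $f\sim f'$ if $f$ and $f'$ are proportional over $\F_p$. For a single form, the next result is comparable to the second moment estimates in \cite{Chang} and \cite{HB16}. We treat many forms at once by using only matrices of prime determinant.

\begin{prop}\label{subst}
There is an absolute constant $c>0$ with the following property. Let $1/c\leq G\leq p^{1/4}$, and let $\mathcal F$ be a set of pairwise non-proportional nonsingular binary quadratic forms over $\F_p$ with $|\mathcal F|\leq cG^2/\log G$. Then the forms $f\circ g$, where $f\in\mathcal F$ and $g$ is an integer matrix with $\|g\|\leq G$ and $p\nmid\det g$, include
\[
  \gg\frac{|\mathcal F|\,G^4}{\log G}
\]
that are pairwise non-proportional.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of integer matrices $g$ with $\|g\|\leq G$ whose determinant is a prime $n\in[G^2/16,G^2/8]$. Fix such a prime, and a primitive first column of length between $G/4$ and $G/2$. The second columns giving determinant $n$ lie on a line within distance $G/2$ of the origin, at spacing at most $G/2$, so one of them has length at most $G$. Hence $|\mathcal M|\gg G^4/\log G$.

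The image of $g\in\mathcal M$ modulo $n=\det g$ is a line in $\F_n^2$. If $g,g'\in\mathcal M$ have the same determinant and the same line, then $g^{-1}g'$ is an integer matrix with entries at most $32$ in absolute value. So a prime and a line account for $O(1)$ elements of $\mathcal M$, and a prime alone accounts for $O(G^2)$.

Suppose that $f\circ g\sim f'\circ g'$, where $f,f'\in\mathcal F$ and $g,g'\in\mathcal M$ have determinants $n,n'$. Put $\gamma=g\adj g'$. Then
\[
  f\circ\gamma\sim f',\qquad \det\gamma=nn',\qquad \|\gamma\|\leq2G^2.
\]
Call the coincidence \emph{trivial} if $n$ divides every entry of $\gamma$. In that case $n=n'$ and $g=(\gamma/n)g'$ with $\|\gamma/n\|\leq32$. Thus, given $(f',g')$, there are $O(1)$ possibilities for $g$, each of which determines $f$.

We claim that, for fixed $f$ and $f'$, only $O(G^2)$ matrices $g$ occur in non-trivial coincidences. In such a coincidence $\gamma$ is non-zero modulo $n$, so its image modulo $n$ is the line of $g$. Also $\gamma$ takes the two zeros of $f'$ in $\mathbb P^1(\overline\F_p)$ to those of $f$ in one of two ways, and each way confines $\gamma$ modulo $p$ to a subspace of dimension at most $2$. Fix one of these subspaces, and let $\Gamma\subseteq\Z^4$ be the lattice of integer matrices that reduce into it. The $3\times3$ minors of any three vectors of $\Gamma$ are divisible by $p$, and the determinant of any four is divisible by $p^2$. So the minima of $\Gamma$ satisfy $\lambda_1\lambda_2\lambda_3\geq p$ and $\lambda_1\lambda_2\lambda_3\lambda_4\geq p^2$.

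If $\lambda_3\leq4G^2$, then (\ref{lattice}) leaves $O(G^6/p+G^8/p^2)=O(G^2)$ possibilities for $\gamma$. Each allows at most two primes $n$ and determines the corresponding lines, as required.

If $\lambda_3>4G^2$, then the relevant matrices $\gamma$ generate a lattice of rank at most $2$. They therefore have the form $u\gamma_1+v\gamma_2$ with $u,v\in\Z$, where $\gamma_1,\gamma_2$ are fixed integer matrices with entries $O(G^2)$. We may assume that the quadratic form $\det(u\gamma_1+v\gamma_2)$ is non-zero, since otherwise no $\gamma$ occurs. Its coefficients are $O(G^4)$, so it vanishes identically modulo only $O(1)$ of our primes, and these account for $O(G^2)$ matrices $g$. For each other prime $n$, the condition $n\mid\det\gamma$ allows at most two ratios $(u:v)$ modulo $n$, and hence at most two lines. This proves the claim.

Consequently $O(|\mathcal F|^2G^2)$ pairs $(f,g)$ occur in non-trivial coincidences. If $c$ is small, this is at most half of all pairs. Among the remaining pairs, each form $f\circ g$ is proportional to $O(1)$ others, which completes the proof.
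\end{proof}

\subsection{Points on conics}

The first lemma is a simple case of the determinant method (see \cite{BP, HB02}), combined with Jarn\'{\i}k's convexity argument \cite{Jarnik}.

\begin{lemma}\label{conic}
Let $q$ be a non-zero ternary quadratic form over $\F_p$. Let $L_1,L_2,L_3\geq1$, put $V=L_1L_2L_3$, and suppose that $720V^4<p$. Then the integer solutions of $q(\vy)\equiv0$ with $|y_i|\leq L_i$ are covered by $O(V^{1/3})$ lines through the origin and at most two rational planes through the origin, where $q\equiv0$ at every integer point of these planes.
\end{lemma}

\begin{proof}
The determinant formed from the six quadratic monomials at any six solutions is divisible by $p$ and has modulus at most $720V^4$. It therefore vanishes, so all the solutions are zeros of a single non-zero rational quadratic form $F$.

If $F$ is singular, then its rational zeros lie on at most two rational planes. On the integer points of each plane, $q$ induces a binary form over $\F_p$. Either this is zero, or it has at most two zeros in $\mathbb P^1(\F_p)$. In the latter case the solutions in that plane lie on at most two lines, since independent solutions have $2\times2$ minors smaller than $p$ and so remain independent modulo $p$.

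If $F$ is nonsingular, put $z_i=y_i/L_i$. By symmetry it suffices to consider non-zero solutions for which $|z_3|$ is largest. The points $(z_1/z_3,z_2/z_3)$ lie in $[-1,1]^2$ and on a nonsingular conic. We can cut this part of the conic into $O(n)$ arcs of length at most $1/n$, along each of which the tangent turns by at most $1/n$. Three points on one arc span a triangle of area $O(n^{-3})$, so the corresponding integer vectors have determinant $O(Vn^{-3})$. If $n$ is a large multiple of $V^{1/3}$, this determinant is zero. No three distinct points of the conic are collinear, so each arc contains at most two of our points.
\end{proof}

\begin{lemma}\label{divisor}
Let $1\leq E\leq p$. Let $A_0$ be a nonsingular symmetric $3\times3$ integer matrix with $\|A_0\|\leq p$, whose form $Q_0$ has no integer zero with $0<|\vx|\leq2E$. Let $\vn\in\Z^3$ satisfy $|\vn|\leq p^3$ and $Q_0^*(\vn)\neq0$. Then, for any integers $k$ and $l$, there are $O(p^\eps)$ vectors $\vx\in\Z^3$ with
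\[
  |\vx|\leq E,\qquad \vn\cdot\vx=k,\qquad Q_0(\vx)=l.
\]
\end{lemma}

\begin{proof}
We may assume that there is a solution. The restriction of $Q_0$ to $\vn^\perp$ is nonsingular because $Q_0^*(\vn)\neq0$. After parametrising the integer points of the plane and completing the square, the last equation becomes $X^2-dY^2=w$. Here $d\neq0$, the integers $X$ and $Y$ are independent affine coordinates on the plane, and all quantities are of size $p^{O(1)}$. If $w\neq0$, there are $O(p^\eps)$ solutions by the standard divisor bound for this equation (see \cite[Lemma 3.5]{VW}). If $w=0$, there is either at most one solution, or the equation defines two lines contained in the surface $Q_0=l$. Each such line carries at most one of our vectors, since the difference of two would be a zero of $Q_0$ of length at most $2E$.
\end{proof}

\subsection{Plane sections}

For $\ve,\va\in\Z^3$, the binary form $Q(x\ve+y\va)$ has determinant $Q^*(\ve\times\va)$. If this is non-zero modulo $p$ and $|\ve|,|\va|\leq E$, we call the binary form over $\F_p$ a \emph{section of height at most $E$}. Let $N(Q,E)$ be the largest number of pairwise non-proportional sections of height at most $E$. A single plane contributes $O(E^4)$ to $N(Q,E)$. The next result is where the third variable is used.

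\begin{prop}\label{sections}
Let $E=p^{1/20}$ and let $Q$ be nonsingular modulo $p$. Suppose that $Q(\vx)\not\equiv0$ whenever $0<|\vx|\leq2E$. Then
\[
  N(Q,E)\gg E^{14/3}p^{-\eps}.
\]
\end{prop}

We keep these hypotheses for the rest of the section. Call an integer vector \emph{short} if its length is at most $2E$. Put $M=E^{11/3}$, and call a non-zero short vector $\ve\in\Z^3$ \emph{special} if $A\ve\equiv s\vm$ for some $s\in\F_p^*$ and some $\vm\in\Z^3$ with $|\vm|\leq M$.

We shall twice need the following observation. Let $A_0$ be a nonsingular $3\times3$ integer matrix with coprime entries and $\|A_0\|\leq p$, and let $d(\ve)$ be the greatest common divisor of the coordinates of $A_0\ve$. If $\ve$ is primitive then $d(\ve)$ divides $\det A_0$. Also, the lattice of $\vx\in\Z^3$ with $d\mid A_0\vx$ has index at least $d$. So by (\ref{lattice}) and the divisor bound, for $X,Y\geq1$ we have
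\begin{equation}\label{content}
  \#\{\ve\text{ primitive}:|\ve|\leq X,\ d(\ve)\geq Y\}\ll p^\eps\left(X^2+X^3/Y\right).
\end{equation}

\begin{lemma}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(i)] Modulo $p$, the matrix $A$ is proportional to a symmetric integer matrix $A_0$ with coprime entries and $\|A_0\|\leq E^5$.
\item[(ii)] For $1\leq X\leq2E$, there are $O(p^\eps X^2)$ special vectors of length at most $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the special vectors lie in the union of two planes through the origin, then (ii) holds. Otherwise we can choose independent special vectors $\ve_1,\ve_2,\ve_3$, with $A\ve_i\equiv s_i\vm_i$, such that $l_j=\vm_1\cdot\ve_j$ is non-zero for $j=2,3$. Then $l_j\not\equiv0$, since $|l_j|\leq2EM<p$. Put $k_j=\vm_j\cdot\ve_1$. The symmetry of $A$ gives $s_jk_j\equiv s_1l_j$, so $k_j\not\equiv0$.

Let $P$ be the matrix with columns $\ve_1,\ve_2,\ve_3$; it has $0<|\det P|<p$. Modulo $p$, the matrix $AP$ is proportional to the matrix with columns
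\[
  k_2k_3\vm_1,\qquad l_2k_3\vm_2,\qquad k_2l_3\vm_3.
\]
Multiplying by $\adj P$ and removing any common factor, we find that $A$ is proportional to an integer matrix $A_0$ with coprime entries and
\[
  \|A_0\|\ll M^3E^4=E^{15}.
\]
The matrix $A_0$ is nonsingular, and it is symmetric because its entries are smaller than $p/2$. If $\|A_0\|\leq E^5$ then (i) holds, so suppose that $\|A_0\|>E^5$.

Let $\ve$ be a primitive special vector with $|\ve|\leq X$ and $A\ve\equiv s\vm$. The vector $A_0\ve\times\vm$ is divisible by $p$ and has length $O(E^{16}M)=O(p^{59/60})$, so it is zero. Hence $|A_0\ve|\leq d(\ve)M$. By (\ref{content}), there are $O(p^\eps X^2)$ such vectors with $d(\ve)\geq E$. The others satisfy $|A_0\ve|<EM<\|A_0\|$. Using the row of $A_0$ that contains its largest entry, we see that two coordinates of $\ve$ then determine the third up to $O(1)$ choices. This gives $O(X^2)$ further vectors. Finally, every special vector is a multiple of a primitive special vector, and $\sum_k(X/k)^2\ll X^2$. Thus (ii) holds.
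\end{proof}

\begin{lemma}\label{rational}
Proposition~\ref{sections} holds in case (i).
\end{lemma}

\begin{proof}
Let $Q_0$ be the form with matrix $A_0$. To vectors $\ve,\va$ of length at most $E$ attach the integer triple
\[
  \tau=\left(Q_0(\ve),\ \va\cdot A_0\ve,\ Q_0(\va)\right).
\]
Its entries are $O(E^7)$, and $E^{14}=p^{7/10}$. So two pairs that give proportional sections have triples that are proportional over $\Q$.

We first show that for $\gg E^6$ pairs we have $Q^*(\ve\times\va)\not\equiv0$ and the greatest common divisor $d$ of the entries of $\tau$ is at most $E^{1/3}$. The first condition fails for $O(E^5)$ pairs. By (\ref{content}), there are $\gg E^3$ primitive vectors $\ve$ with $d(\ve)\leq E^{1/6}$. Fix one of them. If $d>E^{1/3}$, then $d'=d/(d,d(\ve))$ exceeds $E^{1/6}$, and it divides both the non-zero integer $Q_0(\ve)$ and the value at $\va$ of the primitive linear form $\va\cdot A_0\ve/d(\ve)$. There are $O(p^\eps)$ choices for $d'$, each of which confines $\va$ to a lattice of index $d'$. So only $O(p^\eps E^{17/6})$ vectors $\va$ are excluded.

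Among these pairs, a given section arises, up to proportionality, from $O(E^{1/3})$ triples. Fix a triple, and choose $\vn\in\{0,1\}^3$ with $Q_0^*(\vn)\neq0$. There are $O(E)$ values of $\vn\cdot\ve$, so Lemma~\ref{divisor} leaves $O(p^\eps E)$ possibilities for $\ve$. Since
\[
  Q_0^*(A_0\ve)=Q_0(\ve)\det A_0\neq0,
\]
a second application of Lemma~\ref{divisor} leaves $O(p^\eps)$ possibilities for $\va$. Hence $N(Q,E)\gg E^{6-1/3-1}p^{-\eps}$.
\end{proof}

In case (ii) we count coincidences between sections by means of lattices in $\Z^6$. (Lattices were used to bound multiplicative energies by Konyagin \cite{Konyagin} and by Heath-Brown \cite{HB16}.) For $t\in\F_p^*$, consider the nonsingular form in six variables
\[
  q_t(\vx,\vx')=Q(\vx)-tQ(\vx').
\]
Call a primitive lattice in $\Z^6$ \emph{isotropic} if it is spanned over $\Q$ by short vectors and some $q_t$ vanishes identically on it. If $(\ve,\ve')$ is a non-zero short vector of such a lattice, then the hypothesis of Proposition~\ref{sections} shows that $\ve$ and $\ve'$ are both non-zero and that $t=Q(\ve)/Q(\ve')$.

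Since $(2E)^6<p$, short vectors in $\Z^6$ are linearly independent over $\Q$ if and only if they are so over $\F_p$. Therefore, if a primitive lattice is spanned over $\Q$ by some short vectors, then its reduction modulo $p$ is spanned by their reductions, and distinct lattices of this kind have distinct reductions.

Isotropic lattices have rank at most $3$, because $q_t$ is nonsingular. We call those of rank $3$ \emph{blocks}. A block is \emph{rich} if it contains more than $C_0E^{4/3}$ short vectors, where $C_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{local}
Let $\vv=(\ve,\ve')\in\Z^6$ be short, where $\ve$ and $\ve'$ are non-zero and are not both special. Then $\vv$ lies in at most two rich blocks. Moreover, it lies in $O(E^{4/3})$ isotropic lattices of rank $2$ that are not contained in a rich block.
\end{lemma}

\begin{proof}
Put $t=Q(\ve)/Q(\ve')$, and let $\Lambda$ be the primitive lattice spanned over $\Q$ by the short vectors $\vw$ with
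\begin{equation}\label{orth}
  (A\ve,-tA\ve')\cdot\vw\equiv0.
\end{equation}
Then $\Lambda$ contains $\vv$, as well as every isotropic lattice through $\vv$. The congruence (\ref{orth}) holds throughout $\Lambda$, so $\Lambda$ has rank at most $5$. An isotropic lattice of rank $2$ through $\vv$ is determined by any one of its short vectors that is independent of $\vv$. In particular, a block that is not rich contains $O(E^{4/3})$ such lattices.

Suppose that $\Lambda$ has rank $5$, and let $(\vm,\vm')$ be its primitive normal vector. Modulo $p$ this is proportional to $(A\ve,-tA\ve')$. As $\ve$ and $\ve'$ are not both special, we have
\[
  \det\Lambda=|(\vm,\vm')|>M.
\]
By (\ref{lattice}), the lattice $\Lambda$ contains only $O(E^5/M)=O(E^{4/3})$ short vectors. If $C_0$ is large it contains no rich block, and both assertions follow.

Otherwise let $\overline\Lambda$ be the orthogonal projection of $\Lambda$ along $\vv$. By (\ref{orth}) and the fact that $q_t(\vv)\equiv0$, the form $q_t$ induces a quadratic form $\overline q$ on $\overline\Lambda$ with values in $\F_p$. If $\Lambda$ has rank at most $2$ there is nothing to prove. If it has rank $3$, then either $\Lambda$ is a block, or $\overline q$ is a non-zero binary form and at most two isotropic lattices of rank $2$ pass through $\vv$. The lemma holds in both cases.

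Finally suppose that $\Lambda$ has rank $4$. Then $\overline q$ is a non-zero ternary form. It vanishes identically on at most two planes of $\F_p^3$, so at most two blocks contain $\vv$. The minima of $\overline\Lambda$ are at most $2E$, and
\[
  \det\overline\Lambda\geq\frac{\det\Lambda}{|\vv|}\geq\frac1{2E}.
\]
In a reduced basis of $\overline\Lambda$, the projections of short vectors therefore lie in a box $|y_i|\leq L_i$ with $L_i\geq1$ and $V=L_1L_2L_3\ll E^4$. Since $E^{16}=p^{4/5}$, Lemma~\ref{conic} applies. It shows that all but $O(E^{4/3})$ of the isotropic lattices of rank $2$ through $\vv$ lie in one of at most two primitive lattices of rank $3$ on which $q_t$ vanishes. If one of the latter contains more than one of our lattices, then it is a block, and so it is either rich or contains $O(E^{4/3})$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sections}]
By Lemmas~\ref{dichotomy} and~\ref{rational}, we may assume that (ii) holds. Let $\mathcal W$ be the set of pairs $(\ve,\va)$ of vectors of length at most $E$ such that $Q^*(\ve\times\va)\not\equiv0$, the vector $\ve$ is not special, and the primitive lattice spanned by $\ve$ and $\va$ has determinant at least $c_1E^2$.

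The first two conditions exclude $O(p^\eps E^5)$ pairs. There are $O(\Delta^3)$ primitive lattices of rank $2$ in $\Z^3$ with determinant in $[\Delta,2\Delta]$, and each is spanned by $O(E^4/\Delta^2)$ pairs. Summing over dyadic $\Delta$, we see that the third condition excludes $O(c_1E^6)$ further pairs. We fix a small absolute constant $c_1>0$ so that $|\mathcal W|\gg E^6$.

Let $\mathcal E$ be the number of choices of $(\ve,\va),(\ve',\va')\in\mathcal W$ that give proportional sections. By Cauchy's inequality, $N(Q,E)\geq|\mathcal W|^2/\mathcal E$. It therefore suffices to prove that
\begin{equation}\label{energy}
  \mathcal E\ll E^{22/3}.
\end{equation}

For each choice counted by $\mathcal E$, the short vectors $\vv=(\ve,\ve')$ and $\vw=(\va,\va')$ span an isotropic lattice $L$ of rank $2$. The projection of $L$ onto the first three coordinates is injective, and its image lies in the primitive lattice spanned by $\ve$ and $\va$. By (\ref{lattice}) that lattice has $O(1)$ vectors of length at most $E$. So $\vv$ and $L$ determine $\vw$ up to $O(1)$ possibilities. By Lemma~\ref{local}, the choices for which $L$ lies in no rich block thus contribute $O(E^6\cdot E^{4/3})$ to $\mathcal E$.

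A block $\Pi$ contains $O(E^3/\det\Pi)$ short vectors. Hence a rich block has $\det\Pi\ll E^{5/3}$, and the remaining contribution to $\mathcal E$ is
\[
  \ll\sum_{\Pi\text{ rich}}\frac{E^6}{(\det\Pi)^2}.
\]
Consider the rich blocks whose first two minima lie in $[X,2X)$ and $[Y,2Y)$, where $X\leq Y$ are powers of $2$. They have $\det\Pi\gg XY^2\geq X^3$, so $X\ll E^{5/9}$. Let $\vv_1,\vv_2$ be independent vectors attaining these two minima; both are short.

By Lemma~\ref{local}, there are $O(X^6)$ such blocks for which the two halves of $\vv_1$ are not both special. For the other blocks, (ii) leaves $O(p^\eps X^4)$ possibilities for $\vv_1$, and $\vv_1$ determines $t$. The vector $\vv_2$ is a zero of $q_t$ on the hyperplane of $\F_p^6$ that is $q_t$-orthogonal to $\vv_1$. Since $q_t$ does not vanish identically on this hyperplane, eliminating one coordinate leaves $O(Y^4)$ possibilities for $\vv_2$. A totally isotropic plane of a nonsingular form on $\F_p^6$ lies in at most two totally isotropic subspaces of dimension $3$, so at most two blocks contain $\vv_1$ and $\vv_2$. These values of $X$ and $Y$ therefore contribute
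\[
  \ll p^\eps E^6\,\frac{X^6+X^4Y^4}{X^2Y^4}\ll p^\eps E^6X^2\ll p^\eps E^{64/9}.
\]
There are $O(\log^2p)$ pairs $(X,Y)$, and $64/9<22/3$. This proves (\ref{energy}).
\end{proof}

\section{Main theorem}\label{main}

The following criterion turns a lower bound for $N(Q,E)$ into a bound for the ball on which $\chi(Q(\vx))$ can be constant.

\begin{theorem}\label{T:3}
There is an absolute constant $C$ with the following property. Let $\chi$ be a non-principal character modulo an odd prime $p$, and let $Q$ be a ternary quadratic form that is nonsingular modulo $p$. Let $E\geq1$ and $C\leq G\leq p^{1/4}$, and let $N$ be a positive integer with
\[
  N\leq N(Q,E),\qquad N\leq\frac{G^2}{C\log p}.
\]
If
\[
  NG^4\geq Cp\log^3p,
\]
then $\chi(Q(\vx))$ is not constant on the integer vectors with $0<|\vx|\leq CEG\log p$.
\end{theorem}

\begin{proof}
Suppose that it is constant. Its value is not $0$, since $Q$ cannot vanish modulo $p$ on all of $\{0,1\}^3$.

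Apply Proposition~\ref{subst} to a set $\mathcal F$ of $N$ pairwise non-proportional sections of height at most $E$. If $f\in\mathcal F$, $\|g\|\leq G$ and $p\nmid\det g$, then $f\circ g$ is a section of height at most $2EG$. We thus obtain $\gg NG^4/\log p$ pairwise non-proportional forms $Q(x\ve+y\va)$, where $\ve$ and $\va$ are independent vectors of length at most $2EG$.

Let $h$ be as in Proposition~\ref{runs}. If $C$ is large, then $\ve$ and the vectors $b\ve+\va$ with $1\leq b\leq h$ are non-zero and have length at most $CEG\log p$. So $Q(\ve)\not\equiv0$, and the monic polynomial
\[
  f(x)=Q(x\ve+\va)/Q(\ve)\in\F_p[x]
\]
satisfies $\chi(f(b))=1$ for $1\leq b\leq h$. Non-proportional forms give distinct polynomials. Proposition~\ref{runs} now yields
\[
  \frac{NG^4}{\log p}\ll p\log^2p,
\]
with an implied constant that does not depend on $C$. This contradicts our hypothesis when $C$ is large.
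\end{proof}

\section{Consequences of Theorem \ref{T:3}}\label{cons}

We begin with the result for a general character.

\begin{proof}[Proof of Theorem~\ref{T:2}]
We may assume that $\eps<1/100$, and we keep $\eps$ fixed in this proof. Suppose that $\chi(Q(\vx))$ is constant for $0<|\vx|\leq p^{29/120+\eps}$. As before, the constant is not $0$, so Proposition~\ref{sections} applies. Take
\[
  E=p^{1/20},\qquad G=p^{23/120+\eps/2},\qquad N=\lfloor p^{7/30-\eps}\rfloor.
\]
Since $E^{14/3}=p^{7/30}$, we have $N\leq N(Q,E)$ for large $p$. We also have $G\leq p^{1/4}$, $G^2\geq p^{23/60}$ and $NG^4\gg p^{1+\eps}$. So the hypotheses of Theorem~\ref{T:3} hold for large $p$. As $CEG\log p\leq p^{29/120+\eps}$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{square}]
If no value $Q(\vx)$ with $0<|\vx|\leq H$ is a square modulo $p$, then the Legendre symbol equals $-1$ at all of these values. For large $p$, Theorem~\ref{T:2} shows that $H<p^{29/120+\eps}$. For the remaining primes we use the trivial bound $\widehat m(Q;p)\leq p$.
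\end{proof}

Theorem~\ref{T:1} now follows from (\ref{reduce}). For completeness we include Heath-Brown's argument.

\begin{proof}[Proof of Theorem~\ref{T:1}]
We may assume that $p$ is large. The form $-Q^*$ is nonsingular modulo $p$, so Corollary~\ref{square} gives a non-zero vector $\vn$ with $|\vn|\ll p^{29/120+\eps}$ such that $-Q^*(\vn)$ is a square modulo $p$. We may take $\vn$ to be primitive.

The lattice $\vn^\perp\cap\Z^3$ has determinant $|\vn|$, and it has a basis $\ve,\va$ with $\ve\times\va=\vn$. The binary form $Q(x\ve+y\va)$ has determinant $Q^*(\vn)$, so it has a non-trivial zero in $\F_p^2$. The vectors $x\ve+y\va$ for which $(x,y)$ is congruent to a multiple of this zero form a lattice of rank $2$ and determinant $p|\vn|$, on which $Q\equiv0$. By Minkowski's theorem this lattice contains a non-zero vector of length
\[
  \ll(p|\vn|)^{1/2}\ll p^{149/240+\eps}. \qedhere
\]
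\end{proof}

Any improvement of Proposition~\ref{sections} can be inserted directly into Theorem~\ref{T:3}. Trivially $N(Q,E)\ll E^6$. If one knew that $N(Q,E)\gg E^{6-\eps}$ for $E=p^{1/18}$, then the choice $G=p^{1/6+\eps}$ would give the exponent $2/9$ in Theorem~\ref{T:2} and $11/18$ in Theorem~\ref{T:1}. We have not been able to prove such a bound for all forms.

\end{document}
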